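\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\vv}{\mathbf v}
\newcommand{\tv}{\tilde{\mathbf v}}
\newcommand{\zz}{\mathbf z}
\newcommand{\qq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\ff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm d}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\wto}{\rightharpoonup}

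\title{On three-dimensional heat-conducting Oldroyd-B fluids with stress-diffusion: renormalised solutions and the entropy equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global-in-time solutions, for all data of finite energy and entropy, to the equations of three-dimensional flows of incompressible heat-conducting viscoelastic fluids with stress-diffusion. The elastic response is fully tensorial, and the Oldroyd-B, Giesekus and Johnson--Segalman models are covered with bounded material coefficients and no additional damping. The equation for the conformation tensor holds in renormalised and in logarithmic form, without a defect measure. The total energy is balanced and the entropy balance holds as an \emph{equality}. The theorem contains the existence result of Bul\'{\i}\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli for a purely spherical elastic response and turns its entropy inequality into an equality. It also gives the entropy equality for the three-dimensional Navier--Stokes--Fourier system.
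\end{abstract}

\noindent\textbf{Keywords:} Oldroyd-B fluid, stress-diffusion, renormalised solution, entropy equality.

\section{Introduction}

We establish a large-data existence theory for heat-conducting viscoelastic rate-type fluids with stress-diffusion and a \emph{tensorial} elastic response in three space dimensions. The model example is the diffusive Oldroyd-B system
\begin{subequations}\label{OB}
\begin{align}
\Div\vv=0,\qquad \dot\vv&=-\nabla p+\Div(2\nu\D+2\mu\B)+\ff,\\
\dot\B-\nabla\vv\,\B-\B\nabla\vv^T&=\Div(\beta\nabla\B)-\gamma(\B-\I),\label{OBb}\\
c_V\dot\theta-\Div(\kappa\nabla\theta)&=2\nu|\D|^2+\mu\gamma(\tr\B+\tr\B^{-1}-6)+\mu\beta|\B^{-\frac12}\nabla\B\,\B^{-\frac12}|^2,
\end{align}
\end{subequations}
where $\nu,\beta,\gamma,\kappa$ may depend on the temperature $\theta$. Bul\'{\i}\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli \cite{BMPS} took \eqref{OB} as their motivating system. They analysed its scalar counterpart, in which $\B$ is replaced by $b\I$ and the stretching terms are absent. Allowing the elastic modulus of $b$ to depend on $\theta$, they obtained weak solutions that satisfy the entropy \emph{inequality}.

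Theorem~\ref{main} improves on this in two ways. It treats a fluid that carries a full conformation tensor in addition to the scalar variable of \cite{BMPS}, and so includes \eqref{OB}. It also proves the entropy \emph{equality}, which in the scalar case requires no hypothesis beyond those of \cite{BMPS}.

To our knowledge, global solutions for large data were not available for \eqref{OB} in three dimensions, even in the isothermal case. The planar isothermal problem is treated in \cite{BB,CK}. In three dimensions, Bathory, Bul\'{\i}\v{c}ek and M\'alek \cite{BBM1} add a quadratic term to the free energy; see \cite{ALR} for a relaxed notion of solution for related models. The heat-conducting theory of \cite{BBM2}, where the modulus is linear in $\theta$, needs a superquadratic relaxation term and a growing heat conductivity, and excludes the Oldroyd-B and Giesekus laws. Heat-conducting Giesekus fluids without stress-diffusion are treated in \cite{BW} in two dimensions, and by Bul\'{\i}\v{c}ek, Los and Wo\'znicki \cite{BLW} in three. These two works allow a temperature-dependent modulus but rely on the quadratic relaxation term.

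The three-dimensional results \cite{BMPS,BBM2,BLW} all give an entropy inequality, as does the theory for Newtonian fluids \cite{BFM}. The equality was proved in \cite{ABK,BKW} for non-Newtonian fluids, in settings where the velocity is an admissible test function in the momentum equation. That is not the case for a Newtonian viscous stress in three dimensions.

Two things obstruct the passage to the limit in approximations of \eqref{OB}. Energy may concentrate, producing a defect measure of the kind studied in \cite{DR}, and the product $\nabla\vv\,\B$ has no bound in $L^1$. We show that energy does not concentrate in parabolic cylinders of radius $r$ in which the dissipation is $O(r^3)$ and $\B$ is bounded on average. The remaining cylinders have small parabolic capacity, so the renormalised equations do not detect them.

Several ingredients have antecedents. Local energy estimates on cylinders go back to \cite{CKN}, although no partial regularity is available here because the coefficients are merely measurable. Our removal of the pressure is in the spirit of \cite{Wo} and uses the functional calculus of \cite{CGT}. That measures on sets of zero capacity disappear under renormalisation is the principle behind \cite{DMOP,Pe}. Renormalising a truncated limit equation a second time is an idea of Fischer \cite{Fi}. The logarithmic form of \eqref{OBb} is due to \cite{FK}.

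We do not prove that $\nabla\vv\,\B$ is integrable, so \eqref{OBb} is obtained only after renormalisation or in the variable $\log\B$. The other limitations are listed in Section~\ref{s6}.

Section~\ref{s2} describes the model and Section~\ref{s3} states the theorem. The approximation is set up in Section~\ref{s4}, and the limit is taken in Section~\ref{s5}.

\section{The model and its thermodynamic structure}\label{s2}

\subsection{Governing equations}

The density equals one, a dot denotes $\partial_t+\vv\cdot\nabla$, and $\D=\D(\vv)$ is the symmetric part of $\nabla\vv$. The state of the fluid is described by the temperature $\theta>0$, a scalar $b>0$ and a symmetric positive definite tensor $\B$. With a constant $\mu>0$, the Helmholtz free energy is
\[
\psi=\psi_0(\theta)+\psi_1(\theta)\psi_2(b)+\mu\psi_3(\B),\qquad \psi_3(\B):=\tr\B-3-\ln\det\B .
\]
Put $\tilde e_i:=\psi_i-\theta\psi_i'$ for $i=0,1$. The entropy, the internal energy and the total energy are
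\[
\eta=-\psi_0'(\theta)-\psi_1'(\theta)\psi_2(b),\qquad e=\tilde e_0(\theta)+\tilde e_1(\theta)\psi_2(b)+\mu\psi_3(\B),\qquad E=\tfrac12|\vv|^2+e .
\]
For $a\in\mathbb R$ let $\LL:=\frac12(\nabla\vv-\nabla\vv^T)+a\D$ and $\PP:=(\gamma_1\I+\gamma_2\B)(\B-\I)$. We study
\begin{subequations}\label{sys}
\begin{align}
\Div\vv=0,\qquad\dot\vv&=\Div\mathbb T+\ff,\qquad \mathbb T=-p\I+2\nu\D+2a\mu\B,\\
\dot b&=\Div(\alpha\nabla b)-h,\label{eqb}\\
\dot\B&=\Div(\beta\nabla\B)+\LL\B+\B\LL^T-\PP,\label{eqB}\\
\dot e&=\mathbb T:\D+\Div\big(\kappa\nabla\theta+\alpha\tilde e_1\psi_2'\nabla b+\mu\beta\nabla\psi_3(\B)\big).\label{eqe}
\end{align}
\end{subequations}
System \eqref{OB} corresponds to $a=1$, $\gamma_2=0$, $\psi_1=0$ and $\psi_0=-c_V\theta(\ln\theta-1)$. The Giesekus model has $\gamma_2>0$, and a general $a$ gives the Johnson--Segalman models. For $a=0$ and $\B\equiv\I$ we recover the system of \cite{BMPS}.

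We shall work with the thermal part of the internal energy,
\[
\vt:=\tilde e_0(\theta)+\hat e(\theta)\psi_2(b),\qquad\hat e:=\tilde e_1-\psi_1(0),\qquad\text{so that}\quad e=\vt+\psi_1(0)\psi_2(b)+\mu\psi_3(\B).
\]
Write $|\X|_\B:=|\B^{-\frac12}\X\B^{-\frac12}|$ and $|\nabla\B|_\B^2:=\sum_j|\partial_j\B|_\B^2$. Subtracting the equations for $\psi_2(b)$ and $\psi_3(\B)$ from \eqref{eqe} gives $\dot\vt-\Div\qq=g$, where
\begin{align*}
\qq&:=\kappa\nabla\theta+\alpha\hat e\psi_2'\nabla b=\kappa_*\nabla\vt+\alpha_*\nabla b,\qquad \kappa_*:=\kappa/\partial_\theta\vt,\quad\alpha_*:=(\alpha-\kappa_*)\hat e\psi_2',\\
g&:=2\nu|\D|^2+\psi_1(0)\big(\alpha\psi_2''|\nabla b|^2+\psi_2'h\big)+\mu\big(\beta|\nabla\B|_\B^2+(\I-\B^{-1}):\PP\big).
\end{align*}
The entropy balance is
\begin{equation}\label{ent}
\partial_t\eta+\Div\Big(\eta\vv-\frac{\kappa\nabla\theta}{\theta}+\alpha\psi_1'\psi_2'\nabla b\Big)=\zeta,
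\end{equation}
with the entropy production $\zeta$ given by
\[
\theta\zeta=\frac{\kappa|\nabla\theta|^2}{\theta}+2\nu|\D|^2+\psi_1(\theta)\big(\alpha\psi_2''|\nabla b|^2+\psi_2'h\big)+\mu\big(\beta|\nabla\B|^2_\B+(\I-\B^{-1}):\PP\big).
\]

\subsection{Initial and boundary conditions}

The fluid occupies a bounded $C^{1,1}$ domain $\Omega\subset\mathbb R^3$. We set $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\partial\Omega$. On $\Sigma$ we impose $\vv\cdot\bn=0$ and no-flux conditions for $\theta$, $b$ and $\B$. The tangential traction $\bs=-(\mathbb T\bn)_\tau$ obeys the stick-slip law with constants $s_*,\gamma_*\ge0$:
\begin{equation}\label{slip}
|\bs|\le s_*\quad\text{where }\vv=\mathbf 0,\qquad \bs=s_*\frac{\vv}{|\vv|}+\gamma_*\vv\quad\text{where }\vv\ne\mathbf 0 .
\end{equation}
The initial data are $\vv_0,\theta_0,b_0,\B_0$. They determine $\vt_0,\eta_0,e_0$ and $E_0$.

\subsection{Assumptions on the material functions}

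Fix $0<b_{\min}<1<b_{\max}$ and $0<C_1\le C_2$.
\begin{itemize}
\item[\textbf{(H1)}] $\psi_0\in C^2((0,\infty))$, $\psi_0(0_+)=0$ and $C_1\le-s\psi_0''(s)\le C_2$.
\item[\textbf{(H2)}] $\psi_1\in C^2([0,\infty))$ is nonnegative, nondecreasing and concave, and $s\psi_1''(s)$ is bounded and integrable. The function $\psi_2\in C^2((0,\infty))$ is convex, with $\psi_2(1)=\psi_2'(1)=0$.
\item[\textbf{(H3)}] $\nu,\kappa,\alpha,\beta,\gamma_1,\gamma_2,h$ are continuous functions of $\theta>0$, $b\in[b_{\min},b_{\max}]$ and $\B>0$, with
\[
C_1\le\nu,\kappa,\alpha,\beta\le C_2,\qquad0\le\gamma_1,\gamma_2\le C_2,\qquad|h|\le C_2,\qquad(b-1)h\ge0 .
\]
\end{itemize}
For the scalar model these follow from assumptions (A1)--(A5) of \cite{BMPS}. They imply $g\ge0$ and $\zeta\ge0$.

\begin{Lemma}\label{L:eta}
For $b\in[b_{\min},b_{\max}]$ the map $\theta\mapsto\vt$ is a bijection of $(0,\infty)$ with $C_1\le\partial_\theta\vt\le C$, and $|\alpha_*|\le C\min\{\vt,1\}$. Moreover, $\eta=\hat\eta(\vt,b)$ with $\hat\eta\in C^2$,
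\begin{equation}\label{etader}
\hat\eta_\vt=\frac1\theta,\qquad\hat\eta_b=-\frac{\psi_1(\theta)-\psi_1(0)}{\theta}\psi_2'(b),
\end{equation}
$|\hat\eta|\le C(1+|\ln\vt|)$, and $\vt|\hat\eta_\vt|+\vt^2|\hat\eta_{\vt\vt}|+\vt|\hat\eta_{\vt b}|+|\hat\eta_b|+|\hat\eta_{bb}|\le C$.
\end{Lemma}

\begin{proof}
We have $\partial_\theta\vt=-\theta\psi_0''-\theta\psi_1''\psi_2$ and $\tilde e_0(0_+)=0$. Since $\hat e'=-\theta\psi_1''$ and $\hat e(0)=0$, also $0\le\hat e\le C\min\{\theta,1\}$. This gives the first assertions. Formula \eqref{etader} follows by differentiation. The quotient $(\psi_1(\theta)-\psi_1(0))/\theta$ lies in $[0,\psi_1'(0)]$ and has derivative $-\hat e/\theta^2$. As a function of $(\vt,b)$, the temperature satisfies $|\theta_\vt|\le C$ and $|\theta_b|\le C\hat e$. The bounds follow.
\end{proof}

\section{Function spaces and the main theorem}\label{s3}

\subsection{Notation}

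The norms of $L^q$ and $W^{1,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$, and $L^pX$ stands for $L^p(0,T;X)$. We write $W^{1,q}_\bn$ for the $W^{1,q}$ vector fields with zero normal trace and $W^{1,q}_{\bn,\Div}$ for the solenoidal ones. The space $L^2_{\bn,\Div}$ is the closure of $W^{1,2}_{\bn,\Div}$ in $L^2$. For a function $\xi$ of symmetric matrices, $\xi''[\nabla\B]:=\sum_j\xi''(\B)[\partial_j\B,\partial_j\B]$.

We say that $\partial_tY+\Div\mathbf j=G$ \emph{holds weakly} if $Y,\mathbf j,G\in L^1(Q)$ and
\[
-\int_Q(Y\partial_t\varphi+\mathbf j\cdot\nabla\varphi)=\int_\Omega Y_0\varphi(0)+\int_QG\varphi\qquad\text{for all }\varphi\in C^1_c([0,T)\times\overline\Omega),
\]
where $Y_0$ is the value of $Y$ given by the initial data. This includes the no-flux boundary condition. We use the same phrase when $G$ is a finite measure.

\subsection{Statement of the main theorem}

\begin{Theorem}\label{main}
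Assume \textbf{(H1)}--\textbf{(H3)}, and let $T>0$, $\mu>0$, $a\in\mathbb R$ and $\ff\in L^2(W^{1,2}_\bn)^*$. Let $\theta_0>0$, $\B_0>0$ and $b_0\in[b_{\min},b_{\max}]$ a.e., with
\[
\vv_0\in L^2_{\bn,\Div},\qquad\theta_0,\ \ln\theta_0,\ \psi_3(\B_0)\in L^1(\Omega).
\]
Then there exist $(\vv,p,\bs,\theta,b,\B)$, with $\theta>0$, $\B>0$ and $b\in[b_{\min},b_{\max}]$ a.e. in $Q$, such that
\begin{gather*}
\vv\in C_w([0,T];L^2_{\bn,\Div})\cap L^2W^{1,2}_{\bn,\Div},\qquad p\in L^2L^{6/5},\qquad\bs\in L^2(\Sigma),\qquad b\in L^2W^{1,2},\\
\theta\in L^\infty L^1\cap L^{\frac53-\delta}(Q)\cap L^{\frac54-\delta}W^{1,\frac54-\delta}\quad\text{for all }\delta\in(0,\tfrac14),\\
\B\in L^\infty L^1\cap L^{4/3}(Q)\cap L^1W^{1,1},\qquad\eta,\ \log\B\in L^\infty L^1\cap L^2W^{1,2},\qquad g,\ \zeta\in L^1(Q),
\end{gather*}
and the following hold.
\begin{itemize}
\item[(i)] The relation \eqref{slip} is satisfied a.e. on $\Sigma$, and for all $\bphi\in C_c^1([0,T);W^{1,6}_\bn)$,
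\[
\int_Q\big(-\vv\cdot\partial_t\bphi+(\mathbb T-\vv\otimes\vv):\nabla\bphi\big)+\int_\Sigma\bs\cdot\bphi=\int_\Omega\vv_0\cdot\bphi(0)+\int_0^T\langle\ff,\bphi\rangle .
\]
\item[(ii)] The equation $\partial_tb+\Div(b\vv-\alpha\nabla b)=-h$ holds weakly.
\item[(iii)] The equation
\begin{equation}\label{renB}
\partial_t\xi(\B)+\Div\big(\xi(\B)\vv-\beta\nabla\xi(\B)\big)=\xi'(\B)[\LL\B+\B\LL^T-\PP]-\beta\,\xi''[\nabla\B]
\end{equation}
holds weakly for every $C^2$ function $\xi$ on the positive semidefinite matrices that is constant outside a bounded set. It also holds weakly for the matrix logarithm $\xi=\log$.
\item[(iv)] The entropy equality \eqref{ent} holds weakly.
\item[(v)] The equation $\partial_t\vt+\Div(\vt\vv-\qq)=g+\sigma$ holds weakly with a measure $\sigma\ge0$ that is singular with respect to Lebesgue measure. For every $\xi\in C^2([0,\infty)\times[b_{\min},b_{\max}])$ that is independent of $\vt$ for large $\vt$, the function $\xi=\xi(\vt,b)$ satisfies weakly
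\begin{equation}\label{renT}
\partial_t\xi+\Div(\xi\vv-\xi_\vt\qq-\xi_b\alpha\nabla b)=\xi_\vt g-\xi_bh-\qq\cdot\nabla\xi_\vt-\alpha\nabla b\cdot\nabla\xi_b .
\end{equation}
\item[(vi)] For a.e. $t\in(0,T)$,
\[
\int_\Omega E(t)+\int_0^t\!\int_{\partial\Omega}\bs\cdot\vv=\int_\Omega E_0+\int_0^t\langle\ff,\vv\rangle .
\]
As $t\to0_+$ outside a null set, $(\vv,b)(t)\to(\vv_0,b_0)$ in $L^2$ and $(\theta,\B,e)(t)\to(\theta_0,\B_0,e_0)$ in $L^1$.
\item[(vii)] If $a=0$ and $\B_0=\I$, then $\B\equiv\I$ and $p\in L^{5/3}(Q)\cap L^{4/3}L^2$. In this case, for all $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\begin{multline*}
-\int_Q\Big(E\partial_t\varphi+\big(E\vv-\mathbb T\vv-\kappa\nabla\theta-\alpha\tilde e_1\psi_2'\nabla b\big)\cdot\nabla\varphi\Big)+\int_\Sigma\varphi\,\bs\cdot\vv\\
=\int_\Omega E_0\varphi(0)+\int_0^T\langle\ff,\varphi\vv\rangle .
\end{multline*}
\end{itemize}
\end{Theorem}

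Case (vii) is the setting of \cite{BMPS}. There (v) gives their inequality for the internal energy, and (iv) replaces their entropy inequality. Taking in addition $\psi_1=0$ gives the Navier--Stokes--Fourier system. If $\B$ is bounded, then \eqref{renB} yields the ordinary weak form of \eqref{eqB}. If $\theta$ is bounded, then \eqref{renT} yields $\sigma=0$.

\section{Road-map of the proof of Theorem \ref{main}}\label{s4}

Throughout, $\chi$ is a smooth nonincreasing function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Smoothing operators}

Let $\mathcal S_s$, $0<s\le1$, be the Neumann heat semigroup on $\Omega$. It is self-adjoint, preserves positivity and constants, and does not increase $\|\nabla\cdot\|_2$. As $s\to0$ it converges strongly to the identity on $W^{1,2}(\Omega)$ and on $C(\overline\Omega)$. Its kernel satisfies two-sided Gaussian bounds \cite{GS}. In particular, it is at least $cr^{-3}$ when $s=r^2$ and $|x-y|\le12r$.

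For the velocity we need a smoothing operator that is local and lets us test the momentum equation without the pressure.

\begin{Lemma}\label{L:J}
For $0<r\le1$ there are linear operators $J_r:L^2(\Omega)^3\to W^{1,6}_\bn$ and $\mathcal C_r:W^{1,2}_\bn\to W^{1,2}_\bn$ with the following properties, where $C$ does not depend on $r$.
\begin{itemize}
\item[(a)] $J_r\bphi$ and $\mathcal C_r\bphi$ vanish at distance greater than $r$ from the support of $\bphi$.
\item[(b)] $J_r$ preserves $L^2_{\bn,\Div}$, and $\|J_r\bphi\|_2+r\|J_r\bphi\|_{1,2}+r^2\|J_r\bphi\|_{1,6}\le C\|\bphi\|_2$.
\item[(c)] For $\bphi\in W^{1,2}_\bn$, the quantity $r^{-1}\|\bphi-J_r\bphi\|_2+\|\bphi-J_r\bphi\|_{1,2}$ is at most $C\|\bphi\|_{1,2}$ and tends to zero as $r\to0$.
\item[(d)] $\bphi+\mathcal C_r\bphi\in W^{1,2}_{\bn,\Div}$, and $\int_\Omega\vv\cdot(\bphi+\mathcal C_r\bphi)=\int_\Omega(\vv-J_r\vv)\cdot\bphi$ for all $\vv\in L^2_{\bn,\Div}$. Moreover,
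\begin{align*}
\|\mathcal C_r\bphi\|_{1,2}&\le C\big(r^{-1}\|\bphi\|_2+\|\Div\bphi\|_2\big),\\
\|\mathcal C_r\bphi\|_{1,6}&\le C\big(r^{-2}\|\bphi\|_2+r^{-1}\|\Div\bphi\|_2+\|\Div\bphi\|_6\big).
\end{align*}
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\mathcal D=\dd+\dd^*$ be the Hodge--Dirac operator on $L^2$ differential forms on $\Omega$, where $\dd$ has its maximal domain. It is self-adjoint \cite{MM}. Its square preserves the degree, commutes with $\dd$ and $\dd^*$, and acts on functions as $-\Delta$ with the Neumann condition.

We use the following result of \cite{AS}. On a bounded $C^{1,1}$ domain and for $1<q<\infty$, a field in $L^q$ with divergence and curl in $L^q$, and with vanishing normal or tangential trace, belongs to $W^{1,q}$, with the corresponding estimate. Hence the $1$-forms in the domain of $\mathcal D$ are exactly $W^{1,2}_\bn$, and every form $\phi$ of fixed degree in that domain satisfies
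\begin{equation}\label{gaff}
\|\phi\|_{1,q}\le C(\|\phi\|_q+\|\dd\phi\|_q+\|\dd^*\phi\|_q),\qquad q=2,6 .
\end{equation}
Multiplication by a Lipschitz function $\omega$ preserves the domain, and $\|[\mathcal D,\omega]\|\le\|\nabla\omega\|_\infty$. Therefore $\|e^\omega e^{it\mathcal D}\phi\|_2\le e^{|t|\|\nabla\omega\|_\infty}\|e^\omega\phi\|_2$, which shows that $e^{it\mathcal D}$ propagates supports with speed at most one.

Choose a real even Schwartz function $m$ with $m(0)=1$ and Fourier transform supported in $[-1,1]$. Put $m_1(s):=(1-m(s))/s^2$. By the Paley--Wiener theorem, $m_1$ has a continuous Fourier transform supported in $[-1,1]$. Define
\[
J_r:=m(r\mathcal D),\qquad\Gamma_r:=r^2m_1(r\mathcal D),\qquad\mathcal C_r\bphi:=-J_r\bphi+\nabla\Gamma_r\Div\bphi .
\]
Fourier inversion and finite propagation give (a). The spectral theorem and \eqref{gaff} with $q=2$ give (c) and the first two bounds in (b). Applied to $\dd J_r\bphi$ and $\dd^*J_r\bphi$, they bound these forms in $W^{1,2}\subset L^6$ by $Cr^{-2}\|\bphi\|_2$. Then \eqref{gaff} with $q=6$ gives the last bound in (b).

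For a scalar function $\pi$, the field $\nabla\Gamma_r\pi$ is tangential and curl-free. It satisfies $-\Delta\Gamma_r\pi=(1-m(r\mathcal D))\pi$ and $\|\nabla\Gamma_r\pi\|_2\le Cr\|\pi\|_2$. Since $\Div J_r\bphi=m(r\mathcal D)\Div\bphi$, the field $\bphi+\mathcal C_r\bphi$ is solenoidal. The identity in (d) holds because $J_r$ is self-adjoint. The estimates follow from (b), \eqref{gaff} and $\|m(r\mathcal D)\pi\|_6\le Cr^{-1}\|\pi\|_2$.
\end{proof}

\subsection{The approximate problem}

Let $n\ge3$ and $\eps:=1/n$. Write $\B_\eps:=\B+\eps\I$, $\chi_n:=\chi(\tr\B/n)$ and $\tv:=J_\eps\vv$. A subscript $n$ on a material coefficient means that it is evaluated at the state $(\vt+\eps,b,\B_\eps)$. We set
\begin{gather*}
\PP_n:=\chi_n(\gamma_{1,n}\I+\gamma_{2,n}\B)(\B-\I),\qquad\qq_n:=\kappa_{*,n}\nabla\vt+\frac{\vt}{\vt+\eps}\alpha_{*,n}\nabla b,\\
\bs_n:=\frac{s_*\vv}{\eps+|\vv|}+\gamma_*\vv,\qquad\langle\mathbf F_n,\bphi\rangle:=\langle\ff,\bphi\rangle-\int_{\partial\Omega}\bs_n\cdot\bphi,\\
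\psi_{3,n}(\B):=\tr(\B-\I)-(1+\eps)\ln\det\frac{\B_\eps}{1+\eps},\\
g_n:=2\nu_n|\D|^2+\psi_1(0)\big(\alpha_n\psi_2''|\nabla b|^2+\psi_2'h_n\big)+\mu\big(\beta_n\psi_{3,n}''[\nabla\B]+\psi_{3,n}':\PP_n\big).
\end{gather*}
The function $\psi_{3,n}$ is convex and $\psi_{3,n}'=\B_\eps^{-1}(\B-\I)$, so $g_n\ge0$. The approximate system is
\begin{subequations}\label{app}
\begin{align}
\langle\partial_t\vv,\bphi\rangle+\int_\Omega(\tv\cdot\nabla)\vv\cdot\bphi+(2\nu_n\D+2a\mu\chi_n\B):\nabla\bphi&=\langle\mathbf F_n,\bphi\rangle\quad\forall\bphi\in W^{1,2}_{\bn,\Div},\label{appv}\\
\partial_tb+\tv\cdot\nabla b-\Div(\alpha_n\nabla b)&=-h_n,\label{appb}\\
\partial_t\B+\tv\cdot\nabla\B-\Div(\beta_n\nabla\B)&=\chi_n(\LL\B+\B\LL^T)-\PP_n,\label{appB}\\
\partial_t\vt+\tv\cdot\nabla\vt-\Div\qq_n&=\hat g_n:=\min\{g_n,l_n\},\label{appT}
\end{align}
\end{subequations}
with no-flux conditions. The initial values are $\vv_0$, $b_0$, $\B_{0,n}$ and $\min\{\vt_0,n\}$, where $\B_{0,n}=\B_0$ if $\tr\B_0\le n$ and $\B_{0,n}=\I$ otherwise.

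\begin{Lemma}\label{L:app}
There is a level $l_n$ for which \eqref{app} has a solution with $\|g_n-\hat g_n\|_{L^1(Q)}\le\eps$. Each component lies in $L^2W^{1,2}\cap C([0,T];L^2)$ and has its time derivative in the dual of the corresponding $L^2W^{1,2}$ space. Moreover, $\vt\ge0$, $\B\ge0$ and $b\in[b_{\min},b_{\max}]$. If $a=0$ and $\B_0=\I$, then $\B\equiv\I$.
\end{Lemma}

\begin{proof}
Take $(\bar\vv,\bar b,\bar\B,\bar\vt)\in L^2L^2_{\bn,\Div}\times L^2(Q)\times L^2(Q)\times L^1(Q)$ with $\bar\B$ symmetric and $\|\bar\vv\|_{L^\infty L^2}\le R$. Put $\tv=J_\eps\bar\vv$, which is bounded. In all coefficients, in the elastic stress and on the right-hand sides, replace the undifferentiated $\vt$, $\B$ and $b$ by $\bar\vt_+$, $\bar\B_+$ and the projection of $\bar b$ onto $[b_{\min},b_{\max}]$. All these frozen quantities are bounded by $C(n)$.

The resulting equations are linear apart from the monotone term $\bs_n$, and can be solved uniquely in the order written. The energy bounds for $\vv,b,\B$ do not depend on the input. This fixes $R$ and gives $\|g_n\|_{L^1(Q)}\le C(n)$. By the Aubin--Lions lemma \cite{Si} and the $L^1$ estimates of \cite{BG} (recalled in \eqref{E4}), all outputs lie in a compact convex set $\mathcal K$ of admissible inputs that does not depend on $l_n$.

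Testing differences of solutions shows that $\vv,b,\B\in L^2W^{1,2}$ depend continuously on the input, and hence so does $g_n\in L^1(Q)$. Thus $g_n$ is uniformly integrable over $\mathcal K$, and we can choose $l_n$ as required. The output $\vt$ is then also continuous in the input, and Schauder's theorem gives a fixed point.

At the fixed point, test \eqref{appb} with $(b-b_{\max})_+$ and $(b_{\min}-b)_+$, and \eqref{appT} with $\min\{\vt,0\}$. This gives the bounds on $b$ and $\vt$. Next test \eqref{appB} with $\B_-:=\B-\B_+$. The stretching term vanishes because $\B_+\B_-=0$, and $-\PP_n:\B_-=\chi_n\gamma_{1,n}\tr\B_-\le0$. Hence $\B_-=0$. For the last assertion, test \eqref{appB} with $\B-\I$.
\end{proof}

\subsection{The limiting procedure}

Only the limit $n\to\infty$ remains. It produces measures $\sigma_v$ and $\sigma_k$, which record the concentration of the viscous dissipation and the dissipation at levels $\tr\B\ge k$. It also produces a measure $\varsigma$, which controls the dissipation seen by bounded renormalisations. Proposition~\ref{key} shows that $\sigma_v+\sigma_k$ becomes singular with respect to $\varsigma$ as $k\to\infty$. The error in each renormalised equation is dominated by both, and therefore vanishes.

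\section{Proof of Theorem \ref{main}}\label{s5}

Let $(\vv_n,b_n,\B_n,\vt_n)$ be given by Lemma~\ref{L:app}. We drop the index $n$ in estimates, and $C$ never depends on $n$. We use the abbreviations
\[
u:=\tr\B,\qquad w:=(1+u)^{1/3},\qquad\rho:=w^{-4}|\nabla\B|^2,\qquad\text{so that}\quad|\nabla w|^2\le C\rho .
\]

\subsection{Uniform estimates}

For $\xi\in C^2$ with bounded second derivatives, \eqref{appB} gives
\begin{equation}\label{chain}
\partial_t\xi(\B)+\tv\cdot\nabla\xi(\B)-\Div(\beta_n\nabla\xi(\B))+\beta_n\xi''[\nabla\B]=\xi'(\B)[\chi_n(\LL\B+\B\LL^T)-\PP_n].
\end{equation}
If $\xi'(\B)$ commutes with $\B$, the right-hand side equals $2a\chi_n\xi'(\B)\B:\D-\xi'(\B):\PP_n$. For $\xi=\tr f(\B)$ we have, in an eigenbasis of $\B$,
\[
\xi''(\B)[\X,\X]=\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}X_{ij}^2 .
\]
This is at least $f''(u)|\X|^2$ when $f''$ is nonincreasing.

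Test \eqref{appv} with $\vv$ and add $\mu$ times \eqref{chain} with $\xi=\tr$. The elastic power cancels, and $\tr\PP_n\ge c\chi_n\gamma_{2,n}u^2-C$. Test also \eqref{appb} with $b$. The inequalities of Korn and Gronwall give
\begin{equation}\label{E1}
\sup_t\big(\|\vv\|_2+\|u\|_1\big)+\int_0^T\big(\|\vv\|_{1,2}^2+\|b\|_{1,2}^2\big)+\int_Q\chi_n\gamma_{2,n}u^2\le C .
\end{equation}
Thus $\vv$ and $\tv$ are bounded in $L^\infty L^2\cap L^2W^{1,2}\subset L^{10/3}(Q)$. By the Riesz theorem,
\[
|\langle\mathbf F_n,\bphi\rangle|\le\int_\Omega F_n(|\bphi|+|\nabla\bphi|)
\]
for scalar functions $F_n$ that are bounded in $L^2(Q)$.

Next take $\xi=-\tr(\I+\B)^{2/3}$. Then $\xi''[\nabla\B]\ge\frac29\rho$ and $|\xi'\B|\le Cw^2$, and $\xi':\PP_n$ is bounded in $L^1(Q)$ by \eqref{E1}. Hence $\int_Q\rho\le C+C(\int_Qw^4)^{1/2}$. On the other hand,
\[
\int_Qw^4\le\int_0^T\|w\|_3^2\|w\|_6^2\le C\Big(1+\int_Q\rho\Big).
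\]
Since also $\|u\|_{6/5}\le\|w\|_3^2\|w\|_6$, we obtain
\begin{equation}\label{E2}
\int_Q(\rho+w^4)+\int_0^T\|u\|_{6/5}^2\le C .
\end{equation}
Taking $\xi=w$ in \eqref{chain} gives
\begin{equation}\label{eqw}
\partial_tw=\Div(\beta_n\nabla w)+\ell,\qquad|\ell|\le C(|\tv|^2+|\D|^2+\rho+w^4).
\end{equation}

For $\xi=\ln\det\B_\eps$, equation \eqref{chain} reads
\begin{equation}\label{lndet}
\partial_t\xi+\Div(\xi\tv-\beta_n\nabla\xi)=A_n+\ell_n,\qquad A_n:=\beta_n|\nabla\B|_{\B_\eps}^2+\chi_n\gamma_{1,n}\tr\B_\eps^{-1},
\end{equation}
where $|\ell_n|\le C(1+u+|\D|)$. As $\xi\le C(1+u)$, it follows that
\begin{equation}\label{E3}
\int_QA_n+\|\ln\det\B_\eps\|_{L^\infty L^1\cap L^2W^{1,2}}\le C .
\end{equation}
Moreover,
\begin{equation}\label{gsplit}
\beta_n\psi_{3,n}''[\nabla\B]+\psi_{3,n}':\PP_n=(1+\eps)A_n+\chi_n\gamma_{2,n}|\B|^2+O(1+u),
\end{equation}
where the last term involves no derivatives. So $g_n$ is bounded in $L^1(Q)$.

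By Lemma~\ref{L:eta}, $\qq_n\cdot\nabla\vt\ge c|\nabla\vt|^2-C\min\{\vt,1\}^2|\nabla b|^2$. Test \eqref{appT} with $1$, with $(\vt+\delta)^{-1}$ (letting $\delta\to0$), and with $(1+\vt)^{-\delta}$ for $\delta\in(0,1)$. This yields
\begin{equation}\label{E4}
\sup_t\big(\|\vt\|_1+\|\ln\vt\|_1\big)+\int_Q|\nabla\ln\vt|^2\le C,\qquad\int_Q\frac{|\nabla\vt|^2}{(1+\vt)^{1+\delta}}\le C(\delta).
\end{equation}
By interpolation \cite{BG}, $\vt$ is bounded in $L^q(Q)$ for $q<\frac53$, and $\nabla\vt$ for $q<\frac54$.

Finally, define $p_n$ with zero mean by
\[
\int_\Omega p_n\Delta\pi=\int_\Omega(2\nu_n\D+2a\mu\chi_n\B-\vv\otimes\tv):\nabla^2\pi-\langle\mathbf F_n,\nabla\pi\rangle\qquad\text{for all }\pi\in W^{2,2}\text{ with }\partial_\bn\pi=0 .
\]
Then $p_n\in L^2(Q)$, and \eqref{appv} holds for all $\bphi\in W^{1,2}_\bn$ once $-\int_\Omega p_n\Div\bphi$ is added on the left. The $W^{2,q}$ estimates for the Neumann problem, with \eqref{E1} and \eqref{E2}, bound $p_n$ in $L^2L^{6/5}$. If $a=0$, they also bound it in $L^{5/3}(Q)\cap L^{4/3}L^2$.

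\subsection{The limit $n\to\infty$ and the defect measures}

Define the truncations
\[
\Xi_k(\B):=\chi(u/k)\B+(1-\chi(u/k))k\I,\qquad T_k(s):=\int_0^s\chi(t/k)\,\dd t .
\]
The sequences $\Xi_k(\B_n)$ and $T_k(\vt_n)$ are bounded in $L^2W^{1,2}$, and their time derivatives in $L^1(Q)+L^2(W^{1,2})^*$. We apply the Aubin--Lions--Simon lemma to them and to $\vv_n$ and $b_n$. Along a subsequence,
\begin{gather*}
\vv_n,\tv_n\to\vv\ \text{ in }L^3(Q),\qquad\vv_n\to\vv\ \text{ in }L^2(\Sigma),\qquad\vv_n\wto\vv\ \text{ in }L^2W^{1,2},\\
(b_n,\B_n,\vt_n)\to(b,\B,\vt)\ \text{ a.e. and in }L^1(Q),\qquad p_n\wto p,\qquad\bs_n\wto\bs .
\end{gather*}
By Fatou's lemma, \eqref{E3} and \eqref{E4}, we have $\B>0$ and $\vt>0$ a.e. So $\theta$ is well defined, and all coefficients converge a.e.

The gradients of the truncations converge weakly in $L^2$. By Egorov's theorem this identifies the weak $L^2$ limits of $w_n^{-2}\nabla\B_n$, of $\nabla\ln\vt_n$ and of $(\B_n)_\eps^{-1/2}\nabla\B_n(\B_n)_\eps^{-1/2}$. The limit therefore inherits the estimates above. In particular $g\in L^1(Q)$ and $|\nabla\B|=w^2\rho^{1/2}\in L^1(Q)$. The bounds on $\log\B$ follow from $|\log\B|\le C(1+\psi_3(\B))$ and $|\nabla\log\B|\le|\nabla\B|_\B$.

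Assertions (i) and (ii) follow directly. For \eqref{slip}, note that $\vv_n/(\eps+|\vv_n|)$ has modulus at most one and tends to $\vv/|\vv|$ where $\vv\neq\mathbf 0$. The limit $b$ is an admissible test function in its own equation. Comparing the energy identities for $b_n$ and $b$ gives
\begin{equation}\label{bstrong}
\nabla b_n\to\nabla b\qquad\text{in }L^2(Q).
\end{equation}

Along a further subsequence the following weak$^*$ limits exist as measures on $\overline Q$, for all rational $k>0$:
\begin{gather*}
\sigma_v:=\lim2\nu_n|\D_n-\D|^2,\qquad\sigma_k:=\lim\mathbf 1_{\{u_n\ge k\}}\big(k^{1/3}\rho_n+\chi_n\gamma_{2,n}u_n^2\big),\\
\varsigma:=\lim\varsigma_n,\qquad\varsigma_n:=1+\frac{|\nabla\B_n|^2}{(1+u_n)^3}+\frac{|\nabla\vt_n|^2}{(1+\vt_n)^3}+\frac{\hat g_n}{(1+\vt_n)^2}.
\end{gather*}

\subsection{Separation of the defect measures}

\begin{Proposition}\label{key}
Let $T'<T$ and $\delta>0$. For every sufficiently large rational $k$ there is a relatively open set $\mathcal B\subset\overline Q$ such that
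\[
\varsigma(\mathcal B)\le\delta,\qquad(\sigma_v+\sigma_k)\big(([0,T']\times\overline\Omega)\setminus\mathcal B\big)\le\delta .
\]
\end{Proposition}

\begin{proof}
We use parameters $K\ge1$, $k$ and $r$, chosen in this order, with $k$ large and $r$ small. Always $n\ge1/r$. Constants $C_K$ and $C_{K,k}$ depend on the parameters shown and never on $r$ or $n$.

For a centre $(t_0,x_0)\in[0,T']\times\overline\Omega$ put
\[
\Omega^i:=\{x\in\overline\Omega:|x-x_0|<ir\},\qquad I^i:=\{t\in[0,T]:|t-t_0|<i^2r^2\},\qquad Q^i:=I^i\times\Omega^i .
\]
We assume $T'+121r^2<T$. For small $r$ and $i\le11$, the sets $\Omega^i/r$ are uniformly bi-Lipschitz images of convex sets with inradius bounded below. So the scaled Sobolev and Poincar\'e inequalities hold on them with uniform constants. Let $0\le\varphi_i\le1$ be smooth, equal to one on $Q^i$ and supported in $Q^{i+1}$, with $r|\nabla\varphi_i|+r^2|\partial_t\varphi_i|\le C$. Fix finitely many centres such that the $Q^1$ cover $[0,T']\times\overline\Omega$ and the closures of the $Q^{11}$ have bounded overlap.

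Put $\mathbf V:=J_r\vv$ and $\zz:=\vv-\mathbf V$. Define
\begin{align*}
\Lambda:=1&+|\nabla\vv|^2+|\nabla\tv|^2+|\nabla\zz|^2+r^{-2}|\zz|^2+\rho+w^4+F_n^2\\
&+|\vv|^{10/3}+|\tv|^{10/3}+(|p|+u)(|\vv|+|\tv|),
\end{align*}
and let $\lambda_n$ be the measure $\Lambda\,\dd x\,\dd t+\delta_{t=0}\otimes(1+|\vv_0|^2+\tr\B_0)\,\dd x$. By the uniform estimates and Lemma~\ref{L:J}(c), its total mass is bounded independently of $n$ and $r$.

Call a cylinder \emph{heavy} if $\lambda_n(Q^{11})>Kr^3$, and \emph{hot} if $\mathcal S_{r^2}w_n>K$ throughout $Q^1$. Call it \emph{good} if it is neither. For fixed $K$ and $r$ we pass to a subsequence along which this classification does not depend on $n$. Let $\mathcal B$ be the union of the heavy and the hot cylinders $Q^1$.

\medskip\noindent\emph{Step 1: $\varsigma(\mathcal B)\to0$ as $K\to\infty$, uniformly in $r$.}
Let $Y:=\tr(\I+\B)^{-1}+(1+\vt)^{-1}\in[0,4]$. By \eqref{chain} and \eqref{appT},
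\[
\partial_tY+c\,\varsigma_n\le\Div\mathbf G+\ell',\qquad\ell':=C\big(1+|\D|+|\nabla b|^2+|\tv||\nabla Y|\big),
\]
where $\mathbf G:=\beta_n\nabla\tr(\I+\B)^{-1}-(1+\vt)^{-2}\qq_n$. Both $\mathbf G$ and $\nabla Y$ are bounded in $L^2(Q)$ by \eqref{E3} and \eqref{E4}. The functions $\ell'$ are uniformly integrable by \eqref{bstrong}. Hence, for a test function $0\le\omega\le1$,
\begin{equation}\label{cap}
c\int_Q\omega\varsigma_n\le4\int_\Omega\omega(0)+\int_QY\partial_t\omega+C\|\nabla\omega\|_{L^2(Q)}+\int_Q\omega\ell' .
\end{equation}
There are at most $C/(Kr^3)$ heavy cylinders. If $\omega$ is the minimum of $1$ and the sum of their functions $\varphi_1$, then
\begin{equation}\label{om}
\sup_t\|\omega\|_1+\|\nabla\omega\|_{L^2(Q)}^2+\Big|\int_QY\partial_t\omega\Big|\le\frac CK .
\end{equation}
For the hot cylinders take $\omega:=1-\chi(2\mathcal S_{r^2}w/K)$, which equals one on them. The first two terms in \eqref{om} are bounded by $C/K$ because of \eqref{E1} and \eqref{E2}. For the third, put $\tilde Y:=-2Y\chi'(2\mathcal S_{r^2}w/K)$. By \eqref{eqw},
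\[
\Big|\int_QY\partial_t\omega\Big|=\frac1K\Big|\int_0^T\langle\partial_tw,\mathcal S_{r^2}\tilde Y\rangle\Big|\le\frac CK\big(\|\ell\|_1\|\tilde Y\|_\infty+\|\nabla w\|_2\|\nabla\tilde Y\|_2\big)\le\frac CK ,
\]
with norms over $Q$. Thus \eqref{om} holds again. Since $\mathcal B$ is open, the claim follows from \eqref{cap}.

\medskip\noindent\emph{Step 2: first bounds on a good cylinder.}
At some point of $Q^1$ we have $\mathcal S_{r^2}w\le K$. At that time $\int_{\Omega^{11}}w\le CKr^3$, by the lower bound on the heat kernel. Testing \eqref{eqw} with a spatial cut-off gives
\begin{equation}\label{G1}
\sup_{t\in I^{10}}\int_{\Omega^{10}}w\le CKr^3+\int_{Q^{11}}\big(|\ell|+Cr^{-1}|\nabla w|\big)\le C_Kr^3 .
\end{equation}
Hence $\|w\|_{L^6(\Omega^{10})}^2\le C\int_{\Omega^{10}}\rho+C_Kr$. Using the global bound $\|w\|_3\le C$, we get
\[
\int_{Q^{10}}w^3\le Cr\int_{I^{10}}\|w\|_{L^6(\Omega^{10})}^2\le C_Kr^4 .
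\]
H\"older's inequality gives $\int_{Q^{10}}|\vv|^2\le C(Kr^3)^{3/5}r^2$.

Test the momentum equation, including the pressure, with $\varphi_9\vv$. Add $\mu$ times the trace of \eqref{appB} tested with $\varphi_9$. The elastic power cancels, and every flux is bounded by $C\Lambda$; note that $|\nabla u|\le C(w^4+\rho)$. Therefore
\[
\sup_{t\in I^9}\int_{\Omega^9}(|\vv|^2+u)\le Cr^{-2}\int_{Q^{10}}(|\vv|^2+u)+Cr^{-1}\lambda_n(Q^{10})\le C_Kr^{9/5}.
\]
By Lemma~\ref{L:J}(a) and (b) it follows that
\begin{equation}\label{G2}
M:=\sup_{t\in I^8}\int_{\Omega^8}(|\vv|^2+|\tv|^2+w^3)\le C_Kr^{9/5}.
\end{equation}
We take $r$ so small that $M\le r$.

\medskip\noindent\emph{Step 3: a convex function that detects large $\B$.}
Let
\[
\Psi(\B):=\tr\big[\B+\tfrac32\I-\tfrac32(\I+\B)^{2/3}\big].
\]
This function is convex, $0\le\Psi\le u$, and $\Psi\ge c_1>0$ for $u\ge1$. Choose a smooth convex $\Theta$ with $\Theta=0$ on $[0,c_1/2]$ and $\Theta'=1$ on $[c_1,\infty)$. Set
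\[
\Phi(\B)=\Phi_k(\B):=k\,\Theta\big(\Psi(\B/k)\big),\qquad\text{so that}\quad\Phi'=\Theta'\cdot\big(\I-(\I+\B/k)^{-1/3}\big).
\]
Then $\Phi$ is convex, $0\le\Phi\le u\le C(\Phi+k)$ and $0\le\Phi'\le\I$. Also $\Phi$ vanishes for $u\le16c_0k$, where $c_0\le c_1/32$ is a fixed positive rational. For large $k$,
\begin{equation}\label{coerc}
\beta_n\Phi''[\nabla\B]+\Phi':\PP_n\ge c\,\mathbf 1_{\{u\ge k\}}\big(k^{1/3}\rho+\chi_n\gamma_{2,n}u^2\big).
\end{equation}
Indeed, for $u\ge k$ we have $\Theta'=1$ and $\Phi''[\X,\X]\ge\frac1{3k}(1+u/k)^{-4/3}|\X|^2$. In $\Phi':\PP_n$, after factoring out $\chi_n\Theta'$, the largest eigenvalue contributes at least $c(\gamma_{1,n}u+\gamma_{2,n}u^2)$ wherever $\Theta'\neq0$. Each of the others contributes at least $-(\gamma_{1,n}+\gamma_{2,n})$.

Split $\B=\mathbb A+\mathbb C^1+\mathbb C^2$, where $\mathbb A:=\Phi'\B$ and $\mathbb C^1:=\chi(u/k)(\B-\mathbb A)$. Put $y:=(w-(1+c_0k)^{1/3})_+$. For large $k$ we have $w\le2y$ wherever $u\ge16c_0k$. Hence
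\begin{equation}\label{yb}
\Phi+|\mathbb A|\le Cy^3,\qquad|\nabla\Phi(\B)|\le Cy^2\rho^{1/2},\qquad|\mathbb C^1|\le2k,\qquad|\mathbb C^2|\le Ck^{1/3}y^2 .
\end{equation}

\medskip\noindent\emph{Step 4: a local energy inequality without pressure.}
On a good cylinder let $i\le6$, $\varphi:=\varphi_i$ and $W:=\varphi^2$. Define
\[
\mathbf c:=\mathcal C_r(W\zz),\qquad\bphi:=W\zz+\mathbf c,\qquad\mathbb H:=\nabla\bphi-W\nabla\zz .
\]
By Lemma~\ref{L:J}(d), $\bphi$ is admissible in \eqref{appv} and $\langle\partial_t\vv,\bphi\rangle=\langle\partial_t\zz,W\zz\rangle$. It is supported in $\Omega^{i+2}$. Test \eqref{appv} with $\bphi$, and add \eqref{chain} for $\xi=\Phi$ tested with $\mu W$. The two terms containing $W\chi_n\mathbb A:\nabla\zz$ cancel, and we obtain
\begin{equation}\label{loc}
\frac{\dd}{\dd t}\int_\Omega W\Big(\frac{|\zz|^2}2+\mu\Phi\Big)+\mu\int_\Omega W\big(\beta_n\Phi''[\nabla\B]+\Phi':\PP_n\big)=\mathcal I_1+\mathcal I_2+\mathcal I_3,
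\end{equation}
where
\begin{align*}
\mathcal I_1&:=\int_\Omega\Big(\tfrac12|\zz|^2\partial_tW-(2\nu_n\D+2a\mu\chi_n\mathbb C^1):\nabla\bphi\Big)+\langle\mathbf F_n,\bphi\rangle,\\
\mathcal I_2&:=-\int_\Omega\Big((\tv\cdot\nabla)\vv\cdot\bphi+2a\mu\chi_n(\mathbb C^2:\nabla\bphi+\mathbb A:\mathbb H)\Big),\\
\mathcal I_3&:=\mu\int_\Omega\Big(\Phi\,(\partial_tW+\tv\cdot\nabla W)-\beta_n\nabla\Phi\cdot\nabla W+2aW\chi_n\mathbb A:\nabla\mathbf V\Big).
\end{align*}
Fix $t\in I^{i+1}$. In the rest of this step norms are taken over $\Omega^{i+2}$, except that those of $\nabla\mathbf V$ are taken over $\Omega^{i+1}$. Put
\[
\sX^2:=\int_{\Omega^{i+2}}\Lambda,\qquad\sY^2:=\int_{\Omega^{i+2}}\mathbf 1_{\{u\ge c_0k\}}\rho\le\sX^2 .
\]
We have $\Div(W\zz)=\zz\cdot\nabla W$. So Lemma~\ref{L:J}, with the inequalities of Sobolev and Morrey, gives
\begin{gather*}
\|\zz\|_6+\|\bphi\|_{1,2}+r\|\mathbb H\|_6+r^{1/2}\|\mathbf c\|_\infty\le C\sX,\qquad\|\tv\|_6\le C(\sX+r^{-1}M^{1/2}),\\
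\|\nabla\mathbf V\|_2\le C\min\{\sX,r^{-1}M^{1/2}\},\qquad\|\nabla\mathbf V\|_6\le Cr^{-2}M^{1/2}.
\end{gather*}
If $k$ is large in terms of $K$, then \eqref{G1} shows that $y$ vanishes on at least half of $\Omega^{i+2}$. Hence $\|y\|_6\le C\sY$, and
\begin{equation}\label{yn}
\|y^2\|_2\le CM^{1/3}\sX,\qquad\|y^3\|_{6/5}\le CM^{2/3}\sX,\qquad\|\varphi y^3\|_{6/5}\le\|\varphi y\|_3\|y\|_4^2\le Cr^{1/2}\|\varphi y\|_3\sY^2 .
\end{equation}
In the convective term we write $\vv=\zz+\mathbf V$ in the part that multiplies $W\zz$, and integrate by parts. It is then bounded by
\[
Cr^{-1}\|\tv\|_2\|\zz\|_4^2+\|\tv\|_3\|\nabla\mathbf V\|_2\|\zz\|_6+\|\tv\|_2\|\nabla\vv\|_2\|\mathbf c\|_\infty\le Cr^{-1/2}M^{1/2}\sX^2 .
\]
Here we used $\|\zz\|_4^2\le Cr^{1/2}\|\zz\|_6^2$ and $\|\tv\|_3\le Cr^{1/2}\|\tv\|_6$. With \eqref{yb}, \eqref{yn} and \eqref{G2},
\begin{equation}\label{I2}
|\mathcal I_2|\le C\big(r^{-1/2}M^{1/2}+k^{1/3}M^{1/3}+r^{-1}M^{2/3}\big)\sX^2\le C_{K,k}r^{1/5}\sX^2 .
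\end{equation}
Since $M\le r$, the $L^6$ norm of $r^{-2}+r^{-1}|\tv|+|\nabla\mathbf V|$ on $\Omega^{i+1}$ is at most $C(r^{-1}\sX+r^{-3/2})$. Therefore
\begin{equation}\label{I3}
\begin{split}
|\mathcal I_3|&\le C\|\varphi y^3\|_{6/5}(r^{-1}\sX+r^{-3/2})+Cr^{-1}\|\varphi y\|_3\|y\|_6\sY\\
&\le C_Kr^{1/5}\sX^2+Cr^{-1}\|\varphi y\|_3\sY^2 .
\end{split}
\end{equation}
Finally, $|\mathcal I_1|\le Ck\sX^2$, because $\Lambda\ge1$.

\medskip\noindent\emph{Step 5: $\B$ is bounded on average at every time.}
Use Step 4 with $i=6$ and one admissible value of $k$ depending only on $K$. Let $S:=\sup_t\int_\Omega Ww^3$. Then $\|\varphi y\|_3\le S^{1/3}$ and $S\le C\sup_t\int_\Omega W\Phi+C_Kr^3$. Both $\int\sX^2\,\dd t$ and the initial term in \eqref{loc} are at most $CKr^3$. Integrating \eqref{loc} therefore gives
\[
S\le C_K(r^3+r^2S^{1/3}),\qquad\text{and so}\qquad S\le C_Kr^3 .
\]
Consequently, for $i\le4$ and every large $k$, the last term of \eqref{I3} is at most $C_K\sY^2$, \emph{with a constant independent of $k$}.

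\medskip\noindent\emph{Step 6: conclusion.}
Let $i\le4$, integrate \eqref{loc} over $(0,T)$, and let $n\to\infty$ with $r$ fixed. Then $\zz_n$, $\nabla\mathbf V_n$, $\mathbb H_n$ and $\chi_n\mathbb C^1_n$ converge strongly in $L^2(Q)$. The test functions $\bphi_n$ converge weakly in $L^2W^{1,2}$ and strongly in $L^2(\Sigma)$. The only term of $\mathcal I_1$ that leaves a defect is $-2\nu_nW\D_n:\nabla\zz_n$, and its defect is $-W\sigma_v$.

For the limit velocity put $Z:=r^{-1}|\zz|+|\nabla\zz|$. Let $F\in L^2(Q)$ bound the limit force in the way that $F_n$ bounds $\mathbf F_n$. Then
\[
\lim_{n\to\infty}\int_0^T\mathcal I_1\le-\int W\,\dd\sigma_v+C\big\|Z+|\D|+k+F\big\|_{L^2(Q^{i+2})}\|Z\|_{L^2(Q^{i+2})}.
\]
By Lemma~\ref{L:J}(c), $\|Z\|_{L^2(Q)}\to0$ and $\|\vv_0-J_r\vv_0\|_2\to0$ as $r\to0$. Sum over the good cylinders, and use \eqref{coerc}, \eqref{I2}, \eqref{I3}, Step 5 and the bounded overlap. This gives
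\begin{equation}\label{rec}
\sum_{\rm good}(\sigma_v+\sigma_k)(Q^i)\le C_Kk^{-1/3}\sum_{\rm good}\sigma_{c_0k}\big(\overline{Q^{i+2}}\big)+C\int_\Omega\Phi_k(\B_0)+o(1),
\end{equation}
where $o(1)\to0$ as $r\to0$ for fixed $K$ and $k$.

We apply \eqref{rec} twice. First take $i=4$, with $c_0k$ in place of $k$. Since $\sigma_{c_0^2k}(\overline Q)\le Ck^{1/3}$, we get $\sum_{\rm good}\sigma_{c_0k}(Q^4)\le C_K+o(1)$. Then take $i=1$. As $\overline{Q^3}\subset Q^4$, we obtain
\[
\sum_{\rm good}(\sigma_v+\sigma_k)(Q^1)\le C_Kk^{-1/3}+C\int_{\{\tr\B_0>c_0k\}}\tr\B_0+o(1).
\]
The good cylinders cover $([0,T']\times\overline\Omega)\setminus\mathcal B$. Choose $K$ by Step 1, then $k$ large, and finally $r$ small.
\end{proof}

We shall use the proposition in the following form. Let $\mathcal E$ be a finite signed measure on $[0,T)\times\overline\Omega$. Then
\begin{equation}\label{vanish}
\mathcal E\ll\varsigma\quad\text{and}\quad|\mathcal E|\le C(\sigma_v+\sigma_k)\ \text{ for all large }k\qquad\Longrightarrow\qquad\mathcal E=0,
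\end{equation}
provided that $C$ does not depend on $k$.

\subsection{A chain rule for limits}

\begin{Lemma}\label{L:chain}
Let $Y_n$ be bounded in $L^\infty(Q)\cap L^2W^{1,2}$, with values in a closed convex set $U\subset\mathbb R^N$. Suppose that $\partial_tY_n-\Div G_n=f_n+m_n$ holds weakly, where
\[
Y_n\to Y,\ \ Y_n(0)\to Y_0\ \text{ a.e.},\qquad G_n\wto G\ \text{ in }L^2,\qquad f_n\wto f\ \text{ in }L^1,\qquad|m_n|\wto^*\mathfrak m .
\]
Then, for $\xi\in C^2(U)$ and $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\Big|\int_Q\big(-\xi(Y)\partial_t\varphi+G:\nabla(\varphi\xi'(Y))-\varphi\xi'(Y)\cdot f\big)-\int_\Omega\xi(Y_0)\varphi(0)\Big|\le\sup_U|\xi'|\int|\varphi|\,\dd\mathfrak m .
\]
\end{Lemma}

\begin{proof}
The function $\mathcal S_sY_n$ takes values in $U$ and belongs to $W^{1,1}(0,T;L^2)$. Test the equation with $\mathcal S_s(\varphi\xi'(\mathcal S_sY_n))$. The time derivative gives $\int_Q\varphi\,\partial_t\xi(\mathcal S_sY_n)$. The term with $m_n$ is at most $\sup_U|\xi'|\int_Q|m_n|\,\mathcal S_s|\varphi|$. Let first $n\to\infty$ and then $s\to0$. In both limits the test function stays bounded and converges strongly in $L^2W^{1,2}$, and $\mathcal S_s|\varphi|\to|\varphi|$ uniformly. This permits the passage to the limit in every term.
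\end{proof}

\subsection{The equation for $\B$}

Let $\xi$ be constant for $u\ge k_0$, with $k_0\in\mathbb N$, and let $k\ge k_0$. We have $\Xi_k(\B)=\B$ for $u\le k$ and $\tr\Xi_k(\B)\ge k$ otherwise, so $\xi\circ\Xi_k=\xi$. Apply Lemma~\ref{L:chain} to $Y_n=\Xi_k(\B_n)$, using \eqref{chain} with $m_n=-\beta_n\Xi_k''[\nabla\B_n]$. The other terms converge weakly, and
\[
|m_n|\le\frac Ck\mathbf 1_{\{k\le u_n\le2k\}}|\nabla\B_n|^2\le\min\big\{Ck^{1/3}\mathbf 1_{\{u_n\ge k\}}\rho_n,\ C(k)\varsigma_n\big\}.
\]
The expression estimated in the lemma is the residual $\mathcal E$ of \eqref{renB}, which does not depend on $k$. So $\mathcal E$ is a measure with $|\mathcal E|\le C\sup|\xi'|\,\sigma_k$ for all $k\ge k_0$, and $|\mathcal E|\le C(k_0,\xi)\varsigma$. By \eqref{vanish}, $\mathcal E=0$.

We turn to the logarithm. With $\mathbb Z_s:=(\B+s\I)^{-1}$ and $0\le\delta\le1$,
\[
\log'(\B+\delta\I)[\X]=\int_\delta^\infty\mathbb Z_s\X\mathbb Z_s\,\dd s,\qquad\log''(\B+\delta\I)[\X,\X]=-2\int_\delta^\infty\mathbb Z_s\X\mathbb Z_s\X\mathbb Z_s\,\dd s .
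\]
The second expression is negative semidefinite with trace $-|\X|^2_{\B+\delta\I}$, so its norm is at most $|\X|_\B^2$. The first multiplies $X_{ij}$ by a nonnegative number that does not exceed
\[
\frac{\ln\lambda_i-\ln\lambda_j}{\lambda_i-\lambda_j}\le\min\Big\{\frac1{\sqrt{\lambda_i\lambda_j}},\ \frac{1+|\ln\lambda_i-\ln\lambda_j|}{\max\{\lambda_i,\lambda_j\}}\Big\}.
\]
Thus, for $\xi=\log(\cdot+\delta\I)$, we have $|\nabla\xi(\B)|\le|\nabla\B|_\B$. The right-hand side of \eqref{renB} is bounded, uniformly in $\delta$, by the integrable function
\[
C\big(|\nabla\vv|(1+|\log\B|)+1+u+\gamma_1\tr\B^{-1}+|\nabla\B|_\B^2\big).
\]
Now use \eqref{renB} for the entries of $\chi(u/k)\log(\B+\delta\I)$ with $\delta>0$. The terms containing derivatives of $\chi$ are supported in $\{k\le u\le2k\}$. Since $|\log(\B+\delta\I)|\le C(\delta)w$, they are bounded by $C(\delta)(\rho+|\nabla\B|_\B^2+|\nabla\vv|^2+w^4)$. Letting $k\to\infty$ and then $\delta\to0$ completes the proof of (iii).

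The trace of the logarithmic equation is the formal limit of \eqref{lndet}, with $A:=\beta|\nabla\B|_\B^2+\gamma_1\tr\B^{-1}$ in place of $A_n$. Test both equations with $T-t$. All terms other than $A_n$ converge, by \eqref{E3} and the uniform integrability of $\ell_n$. Hence $\int_Q(T-t)A_n\to\int_Q(T-t)A$. The integral of each of the two summands of $A_n$ is lower semicontinuous, so each converges. The first summand is the square of a weakly convergent sequence in $L^2$, and the second converges a.e. We conclude that
\begin{equation}\label{Astrong}
A_n\to A\qquad\text{in }L^1((0,T')\times\Omega)\text{ for every }T'<T .
\end{equation}

\subsection{The thermal energy and the entropy}

Write $\hat g_n=g_n^1+g_n^2$, where
\[
g_n^2:=2\nu_n|\D_n-\D|^2+\mu\big(\chi_n\gamma_{2,n}|\B_n|^2-\gamma_2|\B|^2\big)_+ .
\]
By \eqref{gsplit}, \eqref{bstrong}, \eqref{Astrong} and Lemma~\ref{L:app}, $g_n^1\wto g$ in $L^1((0,T')\times\Omega)$ for every $T'<T$. Let $\sigma$ be the weak$^*$ limit of $g_n^2$ on $[0,T)\times\overline\Omega$, along a subsequence. On $\{u_n<k\}$ the second summand of $g_n^2$ is bounded and tends to zero a.e. Hence
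\begin{equation}\label{sig}
0\le\sigma\le\sigma_v+\mu\sigma_k\qquad\text{for every }k .
\end{equation}
By Proposition~\ref{key}, $\sigma$ is singular with respect to $\varsigma$, and thus with respect to Lebesgue measure. Passing to the limit in \eqref{appT} gives the first assertion of (v).

Let $\xi$ be as in (v). For large $k$, apply Lemma~\ref{L:chain} on $(0,T')$ to $Y_n=(T_k(\vt_n),b_n)$. The second component of $m_n$ is zero and the first is
\[
T_k'(\vt_n)g_n^2+|T_k''(\vt_n)|\,\qq_n\cdot\nabla\vt_n .
\]
The residual $\mathcal E$ of \eqref{renT} does not depend on $k$, and $|\mathcal E|\le\sup|\xi'|\,\mathfrak m_k$, where $\mathfrak m_k$ is a weak$^*$ limit of $|m_n|$. Since $|m_n|\le C(k)(\varsigma_n+|g_n^1|+|\nabla b_n|^2)$, we have $\mathcal E\ll\varsigma$. We also have
\[
|m_n|\le g_n^2+C|T_k''(\vt_n)|\,\qq_n\cdot\nabla\vt_n+Ck^{-1}|\nabla b_n|^2 .
\]
Let $\varphi\ge0$ be a test function, and test \eqref{appT} with $\varphi(1-T_k'(\vt_n))$. This gives
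\[
\limsup_{n\to\infty}\int_Q\varphi|T_k''|\,\qq_n\cdot\nabla\vt_n\le\int\varphi\,\dd\sigma+C(\varphi)\Big(\int_{\{\vt\ge k\}}(g+\vt+\vt|\vv|+|\qq|)+\int_{\{\vt_0\ge k\}}\vt_0\Big).
\]
The bracket tends to zero as $k\to\infty$, so $|\mathcal E|\le C\sigma$. By \eqref{sig} and \eqref{vanish}, $\mathcal E=0$. This proves (v).

For (iv), use \eqref{renT} with $\xi=\hat\eta(T_l(\vt)+1/l,b)$ and let $l\to\infty$. We have $sT_l'(s)+s^2|T_l''(s)|\le CT_l(s)$. Therefore $\xi$ satisfies the bounds of Lemma~\ref{L:eta} uniformly in $l$. Since $|\qq|\le C\vt(|\nabla\ln\vt|+|\nabla b|)$, every term except $\xi_\vt g$ converges by dominated convergence.

As $\xi_\vt g\ge0$, Fatou's lemma in the same identity, together with $\ln\vt\in L^\infty L^1$, shows that $g/\theta\in L^1(Q)$. Then this term is dominated as well. So \eqref{renT} holds for $\xi=\hat\eta$. Insert \eqref{etader}. The two terms containing $\nabla\theta\cdot\nabla b$ cancel, and the result is \eqref{ent}.

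\subsection{The total energy and the initial data}

Let $E_n:=\frac12|\vv_n|^2+\vt_n+\psi_1(0)\psi_2(b_n)+\mu\psi_{3,n}(\B_n)$. By the uniform estimates, $E_n\to E$ in $L^1(Q)$, and $E_n(0)\to E_0$ in $L^1(\Omega)$. Adding the equations for its four parts gives
\[
\frac{\dd}{\dd t}\int_\Omega E_n=\langle\mathbf F_n,\vv_n\rangle+\int_\Omega(\hat g_n-g_n)+2a\mu(1+\eps)\int_\Omega\chi_n\,\eps(\B_n)_\eps^{-1}:\D_n .
\]
The matrices $\eps(\B_n)_\eps^{-1}$ are bounded and tend to zero a.e. So the last two terms tend to zero in $L^1(0,T)$, and the energy balance in (vi) follows.

If $a=0$ and $\B_0=\I$, then $\B_n\equiv\I$. We add the same equations tested with $\varphi$, using the momentum equation with its pressure. The fluxes converge weakly in $L^1(Q)$, because $\vv_n,\tv_n\to\vv$ in $L^q(Q)$ for $q<\frac{10}3$, while $E_n$ and $p_n$ are bounded in $L^q(Q)$ for $q<\frac53$. This proves (vii).

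Finally, let $Y$ be $b$, $T_k(\vt)$ or an entry of $\Xi_k(\B)$. The renormalised equations for $Y$ and $Y^2$ show that $Y(t)\to Y_0$ in $L^2(\Omega)$ as $t\to0_+$ outside a null set. Thus $b(t)$, $\vt(t)$ and $\B(t)$ converge in measure to their initial values. Also $\vv(t)\wto\vv_0$ by (i).

The integral of each of the four nonnegative parts of $E(t)$ is lower semicontinuous under this convergence, and their sum tends to $\int_\Omega E_0$. Hence each of them converges. This gives $\vv(t)\to\vv_0$ in $L^2$, and the convergence of $\vt(t)$, $\psi_3(\B(t))$ and $e(t)$ in $L^1$. Since $\theta\le C\vt$ and $|\B|\le C(1+\psi_3(\B))$, the rest of (vi) follows. The proof of Theorem~\ref{main} is complete.\qed

\section{Conclusions}\label{s6}

The three-dimensional heat-conducting Oldroyd-B system with stress-diffusion has global solutions for all data of finite energy and entropy. No change to the free energy or to the relaxation law is needed. Energy may still concentrate in the approximations, but the resulting defect affects neither the logarithmic equation for $\B$ nor the entropy balance.

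Several questions remain open. We do not know whether \eqref{eqB} holds without renormalisation: for the Oldroyd-B law our estimates give $\B\in L^{4/3}(Q)$, which does not make $\nabla\vv\,\B$ integrable. We do not know whether the singular heat source $\sigma$ vanishes; its vanishing would give the energy equality for the corresponding solutions of the three-dimensional Navier--Stokes equations. With a tensorial response we obtain the total energy balance only in integrated form, because the flux $\B\vv$ is controlled only in $L^1(Q)$. Finally, the modulus of the tensorial part is constant here and the stress-diffusion is strictly positive, so Theorem~\ref{main} does not contain the results of \cite{BBM2,BLW}.

\begin{thebibliography}{99}\small

\bibitem{ABK} A. Abbatiello, M. Bul\'{\i}\v{c}ek, P. Kaplick\'y, On solutions for a generalized Navier--Stokes--Fourier system fulfilling entropy equality, arXiv:2201.07024.

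\bibitem{ALR} A. Agosti, R. Lasarzik, E. Rocca, Energy-variational solutions for viscoelastic fluid models, arXiv:2310.13601.

\bibitem{AS} C. Amrouche, N. Seloula, $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 37--92.

\bibitem{BB} J. W. Barrett, S. Boyaval, Existence and approximation of a (regularized) Oldroyd-B model, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1783--1837.

\bibitem{BBM1} M. Bathory, M. Bul\'{\i}\v{c}ek, J. M\'alek, Large data existence theory for three-dimensional unsteady flows of rate-type viscoelastic fluids with stress diffusion, \emph{Adv. Nonlinear Anal.} 10 (2021), 501--521.

\bibitem{BBM2} M. Bathory, M. Bul\'{\i}\v{c}ek, J. M\'alek, Coupling the Navier--Stokes--Fourier equations with the Johnson--Segalman stress-diffusive viscoelastic model: global-in-time and large-data analysis, arXiv:2308.04570.

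\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BFM} M. Bul\'{\i}\v{c}ek, E. Feireisl, J. M\'alek, A Navier--Stokes--Fourier system for incompressible fluids with temperature dependent material coefficients, \emph{Nonlinear Anal. Real World Appl.} 10 (2009), 992--1015.

\bibitem{BKW} M. Bul\'{\i}\v{c}ek, P. Kaplick\'y, L. Wintrov\'a, On the continuity in time of solutions to a generalized Navier--Stokes--Fourier system, arXiv:2510.21218.

\bibitem{BLW} M. Bul\'{\i}\v{c}ek, T. Los, J. Wo\'znicki, On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type, arXiv:2604.27978.

\bibitem{BMPS} M. Bul\'{\i}\v{c}ek, J. M\'alek, V. Pr\r{u}\v{s}a, E. S\"uli, On incompressible heat-conducting viscoelastic rate-type fluids with stress-diffusion and purely spherical elastic response, arXiv:2007.05749.

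\bibitem{BW} M. Bul\'{\i}\v{c}ek, J. Wo\'znicki, On various models describing behaviour of thermoviscoelastic rate-type fluids, arXiv:2502.03735.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.

\bibitem{CK} P. Constantin, M. Kliegl, Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 725--740.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, Renormalized solutions of elliptic equations with general measure data, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 741--808.

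\bibitem{DR} J. Duchon, R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000), 249--255.

\bibitem{FK} R. Fattal, R. Kupferman, Constitutive laws for the matrix-logarithm of the conformation tensor, \emph{J. Non-Newtonian Fluid Mech.} 123 (2004), 281--285.

\bibitem{Fi} J. Fischer, Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 553--587.

\bibitem{GS} P. Gyrya, L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).

\bibitem{MM} A. McIntosh, S. Monniaux, Hodge--Dirac, Hodge-Laplacian and Hodge--Stokes operators in $L^p$ spaces on Lipschitz domains, \emph{Rev. Mat. Iberoam.} 34 (2018), 1711--1753.

\bibitem{Pe} F. Petitta, Renormalized solutions of nonlinear parabolic equations with general measure data, \emph{Ann. Mat. Pura Appl.} 187 (2008), 563--604.

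\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Wo} J. Wolf, Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity, \emph{J. Math. Fluid Mech.} 9 (2007), 104--138.

\end{thebibliography}

\end{document}
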